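# Sharp lower bounds for curved Robin strips and the optimality of the circular bend

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freitas and Krejčiřík bounded the spectral threshold of a curved Dirichlet–Robin strip from below by that of an annulus, assuming that the curvature or the Robin coefficient is non-positive. We prove the sharp bound without any sign assumption, with Robin conditions allowed on both walls. This proves their conjecture that a disc gives a universal lower bound. We also find the exact range of Robin coefficients for which their original inequality holds. For infinite strips we obtain a strictly better explicit bound involving the total curvature. Finally, among infinite strips with curvature at most $K$ and total curvature at most $\Theta$, we show that the circular bend is the unique minimiser when either $K$ or $\Theta$ is small.

## 1. Introduction

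### 1.1 Setting

Fix $a>0$ and an open interval $I$. Let $\Gamma:I\to\mathbb R^2$ be a unit-speed curve with Frenet frame $(T,N)$ and curvature $\kappa\in L^\infty(I)$, where $a\|\kappa\|_\infty<1$. The strip is parametrised by $\mathcal L(s,t)=\Gamma(s)+tN(s)$, $|t|<a$, with Jacobian $g=1-\kappa(s)t$.

The walls $t=a$ and $t=-a$ carry Robin coefficients $\alpha$ and $\beta$. Each is either a bounded function on $I$ or identically $+\infty$. For real $\psi\in H^1(I\times(-a,a))$ put
$$
h[\psi]=\iint\big(g^{-1}\psi_s^2+g\psi_t^2\big)+\int_I\big[\alpha\,(g\psi^2)(s,a)+\beta\,(g\psi^2)(s,-a)\big]ds,\qquad n[\psi]=\iint g\psi^2 .
$$
Throughout, an infinite coefficient means that the function vanishes on that wall and the boundary term is omitted. Let
$$E(\kappa,\alpha,\beta)=\inf h/n .$$
If $\mathcal L$ is injective, we call the strip *embedded*. Then $E$ is the bottom of the spectrum of the Laplacian in the strip, with Neumann conditions at the ends, if any. Our lower bounds do not need injectivity.

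For constants $k,\alpha,\beta$, let $\lambda(k,\alpha,\beta)=\inf_V b_k/n_k$, where
$$
b_k[f]=\int_{-a}^a f'^2(1-kt)\,dt+\alpha(1-ka)f(a)^2+\beta(1+ka)f(-a)^2,\qquad n_k[f]=\int_{-a}^a f^2(1-kt)\,dt,
$$
and $V\subset H^1(-a,a)$ incorporates the Dirichlet conditions. This is the first eigenvalue of the annulus of width $2a$ and mean radius $1/|k|$, or the threshold of the straight strip if $k=0$.

We omit $\beta$ from the notation when $\beta=\infty$. We write $\nu(\alpha)$ for the first Robin eigenvalue of the disc of radius $2a$, and $j_0$ for the first zero of $J_0$. Thus $\nu(\infty)=j_0^2/(2a)^2$.

### 1.2 Previous results

The main theorem of Freitas and Krejčiřík [FK] extends a result of Dittrich and Kříž [DK]. It states that
$$
E(\kappa,\alpha)\ge\lambda(\inf\kappa,\inf\alpha) \tag{1}
$$
**provided $\kappa\le0$ or $\alpha\le0$**. They also prove a Hardy inequality for $\kappa\ge0$ and $\alpha\le0$. Section 7 of [FK] raises the following problems.

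* It conjectures that $\nu(\alpha)$ is always a lower bound, and asks for a proof that $\lambda(\cdot,\alpha)$ has no local minima.
* It observes numerically that $\lambda(\cdot,\alpha)$ stays increasing up to $\alpha\approx0.78$ when $a=1$.
* It asks whether bound states can occur for positive $\kappa$ and $\alpha$, and whether their absence is stable under small negative curvature when $\alpha\ne0$.

For pure Dirichlet conditions, the analogue of (1) is due to Exner, Freitas and Krejčiřík [EFK], and it was extended to layers in [FK2]. The question of an optimal lower bound for *unbounded* tubes is left open in [EFK].

In the opposite direction, [KK] gives upper bounds in terms of the bending angle. The annulus is known to *maximise* the first eigenvalue among closed strips of given length and width [EHL, EL]. Robin strips were studied in the strong-coupling limit in [EM], and circular Robin bends numerically in [OM]. I know of no earlier improvement of (1).

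### 1.3 New results

**Theorem 1 (all signs).** Let $-1/a<k_1\le\kappa\le k_2<1/a$, $\alpha\ge\alpha_0$ and $\beta\ge\beta_0$, where the constants $\alpha_0,\beta_0\in(-\infty,\infty]$ are not both zero. Then
$$
E(\kappa,\alpha,\beta)\ \ge\ m:=\min_{i=1,2}\lambda(k_i,\alpha_0,\beta_0)\ >\ \nu(\min\{\alpha_0,\beta_0\}).
$$
For bounded $I$, we have $E=m$ if and only if, almost everywhere, $\alpha=\alpha_0$, $\beta=\beta_0$ and $\kappa$ equals one constant $k_i$ attaining the minimum. The last constant is the best one independent of $\kappa$.

In the excluded case $\alpha_0=\beta_0=0$, the sharp bound is trivially $0$.

**Theorem 2 (exact range of (1)).** Let $\beta=\infty$ and
$$\alpha_*=\frac{j_0^2J_1(j_0)^2}{2a}\approx\frac{0.7793}{a}.$$

(a) If $\alpha_0\le\alpha_*$, then $\lambda(\cdot,\alpha_0)$ is strictly increasing on $(-1/a,1/a)$. Hence (1) holds for every $\kappa$ whenever $\inf\alpha\le\alpha_*$.

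(b) If $\alpha_0>\alpha_*$, then $\lambda(\cdot,\alpha_0)$ increases strictly to an interior maximum and then decreases strictly. Inequality (1) fails for some smooth embedded strip with $\alpha\equiv\alpha_0$.

The next result strictly improves the bound $m$ for infinite strips of finite total curvature, including those covered by [FK].

**Theorem 3 (total curvature).** In Theorem 1 let $I=\mathbb R$ and $k_1\le0\le k_2$. Suppose that $m<\lambda_0:=\lambda(0,\alpha_0,\beta_0)$. Put $\Theta_1=\int\kappa_-$ and $\Theta_2=\int\kappa_+$, where $\kappa_\pm=\max\{\pm\kappa,0\}$, and suppose that
$$
\ell:=\sum_{i:\ \lambda(k_i,\alpha_0,\beta_0)<\lambda_0}\big(a+|k_i|^{-1}\big)\Theta_i<\infty .
$$
If $q$ is the smallest positive root of $q=\sqrt{\lambda_0-m}\,\cos(q\ell/2)$, then
$$
E(\kappa,\alpha,\beta)\ \ge\ m+q^2\ \ge\ \lambda_0-\tfrac14(\lambda_0-m)^2\ell^2 .
$$

Under a smallness condition we identify the optimal infinite strip exactly.

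**Theorem 4 (the circular bend is optimal).** Let $I=\mathbb R$ and $\beta=\infty$. Let $\alpha\in(-\infty,\infty]$ be constant and $0<\bar K<1/a$. There is $\varepsilon=\varepsilon(a,\alpha,\bar K)>0$ with the following property. Let $0<K\le\bar K$ and $\Theta>0$ satisfy $\min\{K,\Theta\}\le\varepsilon$. Suppose that
$$|\kappa|\le K,\qquad \int_{\mathbb R}|\kappa|\le\Theta,$$
and, if $\alpha=\infty$, that $\kappa\le0$. Then
$$
E(\kappa,\alpha)\ \ge\ E\big(-K\mathbf 1_{(0,\Theta/K)},\alpha\big),
$$
with equality only if $\kappa$ is a translate of $-K\mathbf 1_{(0,\Theta/K)}$.

The minimiser is an annular sector, with a Dirichlet inner wall, joined to two straight half-strips. It is embedded if $\Theta\le\pi$. For small $K$ the angle $\Theta$ is arbitrary. This answers the planar case of the question in [EFK] for these classes of strips.

The number $\varepsilon$ comes from a compactness argument and is not explicit. I do not know whether the smallness condition, or the sign condition for $\alpha=\infty$, can be removed.

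**Corollary 5 (Hardy inequality and bound states).** Let $I=\mathbb R$, $\beta=\infty$ and
$$\alpha_{**}=-\frac{j_0\cot j_0}{2a}\approx\frac{1.3254}{a}.$$

(a) Let $\alpha_0\le\alpha_{**}$ and $0<d\le\bar K<1/a$, and let $J$ be a bounded open interval. There are $c,\delta>0$ such that
$$h[\psi]-\lambda(0,\alpha_0)\,n[\psi]\ge c\iint\frac{\psi^2}{1+s^2}$$
whenever $\alpha\ge\alpha_0$ and $-\delta(1+s^2)^{-1}\le\kappa\le\bar K$ on $\mathbb R$, and $\max\{\kappa,\alpha-\alpha_0\}\ge d$ on $J$.

(b) For each constant $\alpha>\alpha_{**}$, some smooth compactly supported $\kappa\ge0$ produces an eigenvalue below $\lambda(0,\alpha)$. Any given non-zero compactly supported $\kappa\ge0$ does so for all large $\alpha$.

The strips in the first sentence of (b) may overlap themselves. We do not claim that $\alpha_{**}$ is optimal among embedded infinite strips.

## 2. Proof of Theorem 1

Fix constants $\alpha,\beta$, and define $\lambda(k)=\inf_V b_k/n_k$ on the *closed* interval $|k|\le1/a$. As an infimum of continuous functions, $\lambda$ is upper semicontinuous.

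For $|k|<1/a$ we use standard Sturm–Liouville facts. The infimum is attained, and $\lambda$ is locally Lipschitz in $k$. It is strictly increasing in $\alpha$ and $\beta$, because the ground state does not vanish at a Robin endpoint.

For $k=1/a$, the substitution $r=a-t$ turns $b_k/n_k$ into the Rayleigh quotient of a radial function in the disc of radius $2a$, with Robin coefficient $\beta$. A point has zero capacity in the plane, so the condition at $r=0$ does not affect the infimum. The case $k=-1/a$ is symmetric. Hence
$$
\lambda(1/a)=\nu(\beta),\qquad\lambda(-1/a)=\nu(\alpha).\tag{2}
$$

The forms $b_k$ and $n_k$ are affine in $k$. The next lemma is a strict version of the familiar fact that an infimum of linear-fractional functions is quasi-concave.

**Lemma 6.** If $(\alpha,\beta)\neq(0,0)$ and $-1/a\le k_1<k<k_2\le1/a$, then $\lambda(k)>\min\{\lambda(k_1),\lambda(k_2)\}$. In particular, $\lambda$ has no interior local minimum.

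*Proof.* Call the minimum $m$. Write $k=(1-\eta)k_1+\eta k_2$, and let $f$ be the ground state for $k$. Then
$$
(\lambda(k)-m)\,n_k[f]=(1-\eta)(b_{k_1}-mn_{k_1})[f]+\eta\,(b_{k_2}-mn_{k_2})[f]\ge0 .
$$
If equality holds, $f$ minimises both non-negative forms on the right. Therefore
$$
-f''+\frac{k_i}{1-k_it}f'=mf,\qquad i=1,2.\tag{3}
$$
Subtracting gives $f'=0$. A non-zero constant satisfies the boundary conditions only if $\alpha=\beta=0$. ∎

As in [EFK, FK], Fubini's theorem gives
$$
h[\psi]\ge\iint g^{-1}\psi_s^2+\iint\lambda\big(\kappa(s),\alpha(s),\beta(s)\big)\,g\psi^2.\tag{4}
$$
Monotonicity in $\alpha,\beta$ and Lemma 6 yield $E\ge m$. Lemma 6 with endpoints $\pm1/a$, together with (2), gives $m>\nu(\min\{\alpha_0,\beta_0\})$.

Let $I$ be bounded. For constant data, a trial function $f(t)$ shows that $E=\lambda$.

Conversely, suppose $E=m$. By (4), the ground state has the form $f(t)$. For almost every $s$, it is a ground state for $(\kappa(s),\alpha(s),\beta(s))$ with eigenvalue $m$. Strict monotonicity gives $\alpha(s)=\alpha_0$ and $\beta(s)=\beta_0$, and Lemma 6 gives $\kappa(s)\in\{k_1,k_2\}$. The argument following (3) shows that only one value occurs.

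Finally, let a constant curvature tend to $\pm1/a$. By (2) and upper semicontinuity, the disc constant cannot be increased. ∎

These examples can be taken embedded. Indeed, if $0<s'-s\le a$, the tangent turns by less than one radian on $[s,s']$, so
$$
(\mathcal L(s',t')-\mathcal L(s,t))\cdot T(s)=\int_s^{s'}g(\sigma,t')\,T(\sigma)\cdot T(s)\,d\sigma\ge(1-a\|\kappa\|_\infty)(s'-s)\cos1.\tag{5}
$$
Thus every piece of length $a$ is embedded, with bi-Lipschitz constants controlled by $a\|\kappa\|_\infty$.

## 3. Proof of Theorem 2

Put $\omega=j_0/(2a)$ and $\lambda(k)=\lambda(k,\alpha_0)$. By (2), $\lambda(1/a)=\omega^2$.

**(a)** Let $F(t)=J_0(\omega(a-t))\in V$. Then $(b_{1/a}-\omega^2n_{1/a})[F]=0$. Since $(x(J_0^2+J_1^2))'=J_0^2-J_1^2$, we also have
$$
(b_0-\omega^2n_0)[F]=\alpha_0-\omega\int_0^{j_0}(J_0^2-J_1^2)\,dx=\alpha_0-\alpha_* .
$$
The forms are affine in $k$, so
$$(b_k-\omega^2n_k)[F]=(1-ka)(\alpha_0-\alpha_*)\le0.$$
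Hence $\lambda(k)\le\lambda(1/a)$ for all $k$. For $k<k'<1/a$, Lemma 6 now gives
$$\lambda(k')>\min\{\lambda(k),\lambda(1/a)\}=\lambda(k).$$
Theorem 1 then gives (1).

**(b)** Let $k=1/(a+\epsilon)$ and $r=1/k-t\in(\epsilon,2a+\epsilon)$. Consider
$$
Z(r)=J_0(\omega r)+c_\epsilon Y_0(\omega r),\qquad c_\epsilon=-\frac{J_0(j_0+\omega\epsilon)}{Y_0(j_0+\omega\epsilon)}=\frac\pi2\alpha_*\epsilon+O(\epsilon^2).
$$
The expansion uses the Wronskian identity $J_1(j_0)Y_0(j_0)=2/(\pi j_0)$.

We have $Z(2a+\epsilon)=0$. As $\epsilon\to0$, the term $c_\epsilon Y_0(\omega r)$ tends to zero uniformly on $[\epsilon,2a+\epsilon]$, and in $C^1$ near $r=2a$. So $Z>0$ on $[\epsilon,2a+\epsilon)$ for small $\epsilon$. Thus $Z$ is the ground state, with eigenvalue $\omega^2$, for the Robin coefficient $\alpha_\epsilon=Z'(\epsilon)/Z(\epsilon)$.

Since $Y_0'(x)\sim2/(\pi x)$ as $x\to0$, we get $\alpha_\epsilon\to\alpha_*<\alpha_0$. For small $\epsilon$ it follows that
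$$\lambda(k)>\omega^2\ge\lambda(\pm1/a).$$
The upper semicontinuous function $\lambda$ therefore attains its maximum at an interior point $k_*$. Lemma 6 gives strict monotonicity on each side of $k_*$.

Now take $k_*<k_1<k_2<1/a$ and $I=(0,a)$. Choose a smooth $\kappa$ with range $[k_1,k_2]$ that equals $k_2$ outside a set of small measure. The strip is embedded by (5). Using the ground state for $k_2$ as a trial function gives
$$E\le\lambda(k_2)+o(1)<\lambda(k_1)$$
as that measure tends to zero. ∎

## 4. Proof of Theorem 3

We may assume $\alpha=\alpha_0$ and $\beta=\beta_0$. We combine the affine structure with the classical Riccati substitution.

Let $i(s)=1$ where $\kappa(s)<0$ and $i(s)=2$ where $\kappa(s)>0$. At these points put $\eta=\kappa/k_i\in(0,1]$, and put $\eta=0$ elsewhere. Let $\rho=\eta\,(1+a|k_i|)$ where $\lambda(k_i)<\lambda_0$, and $\rho=0$ otherwise. Then $\int\rho=\ell$. Define
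$$
x(s)=-\frac\ell2+\int_{-\infty}^s\rho,\qquad X=q\tan(qx),\qquad Z=m+q^2+X^2 .
$$
Since $q\ell<\pi$, the function $X$ is bounded and Lipschitz. Moreover,
$$X'=\rho\,(Z-m),\qquad m<Z\le m+\frac{q^2}{\cos^2(q\ell/2)}=\lambda_0 .$$

For fixed $s$, we have the following inequality of forms on $V$:
$$
b_\kappa-Zn_\kappa=(1-\eta)(b_0-Zn_0)+\eta\,(b_{k_i}-Zn_{k_i})\ge-X'n_0.\tag{6}
$$
Indeed, the first summand is non-negative, and so is the second if $\lambda(k_i)\ge\lambda_0$. Otherwise the second is at least $-\eta(Z-m)n_{k_i}\ge-\rho(Z-m)n_0$.

Integrating $g^{-1}\psi_s^2\ge-2X\psi\psi_s-gX^2\psi^2$ by parts in $s$ and using (6), we get
$$
h[\psi]-(m+q^2)\,n[\psi]\ge\int_{\mathbb R}(b_\kappa-Zn_\kappa+X'n_0)[\psi(s,\cdot)]\,ds\ge0 .
$$
Finally, since $q^2\le\lambda_0-m$,
$$\lambda_0-m-q^2=(\lambda_0-m)\sin^2(q\ell/2)\le\tfrac14(\lambda_0-m)^2\ell^2.\qquad∎$$

## 5. Proof of Theorem 4

We deform an arbitrary strip into the circular bend while lowering its eigenvalue. The key step is Proposition 10, which says that bends in the same direction attract each other.

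In this section $\gamma=-\kappa$, so $g=1+\gamma t$, and we write $E(\gamma)$ for the threshold. We always assume $\gamma\in L^1(\mathbb R)$ and $|\gamma|\le\bar K$. Constants $C$ depend only on $a,\alpha,\bar K$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(-a,a)$.

Let $B=-d^2/dt^2$ be the operator of the form $b_0$. Denote its eigenvalues by $\lambda_0=e_1<e_2<\dots$ and its orthonormal eigenfunctions by $\chi_i$, with $\chi=\chi_1>0$. Put $c_i=\langle\chi',\chi_i\rangle$.

* If $\alpha<\infty$, then $c_1=\chi(a)^2/2>0$.
* If $\alpha=\infty$, then $c_1=0$. In this case $c_2\neq0$, because $\chi'\chi_2$ has one sign.

Integration by parts gives
$$
\int_{-a}^a t\,(\chi'v'-\lambda_0\chi v)\,dt+\alpha a\,\chi(a)v(a)=-\langle\chi',v\rangle,\qquad v\in V.\tag{7}
$$

### 5.1 The ground state

**Lemma 7.** If $E(\gamma)<\lambda_0$, then $E(\gamma)$ is an isolated eigenvalue with a positive eigenfunction. This is the case if $\gamma\ge0$ is non-zero and compactly supported.

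*Proof.* Impose Neumann conditions at $s=\pm R$. The middle piece has compact resolvent. Reflect each outer piece evenly and apply Theorem 3 with $k_1=-\bar K$, $k_2=\bar K$; here $m<\lambda_0$ by Lemma 6. The outer thresholds are then at least $\lambda_0-o(1)$ as $R\to\infty$. So the essential spectrum lies in $[\lambda_0,\infty)$, which gives the first claim.

For the second we follow Goldstone and Jaffe [GJ]. Take cut-offs $\zeta_R(s)$ equal to $1$ on $(-R,R)$ with $\int\zeta_R'^2\to0$, and let $v\in C_c^\infty(\mathbb R\times(-a,a))$. By (7),
$$
\lim_{R\to\infty}(h-\lambda_0n)[\zeta_R\chi+\tau v]=-c_1\int\gamma-2\tau\iint\gamma\chi'v+O(\tau^2).
$$
This is negative for a suitable $v$ and small $\tau>0$. ∎

Suppose that $E=E(\gamma)<\lambda_0$, and let $u>0$ be the eigenfunction. Write
$$u(s)=u(s,\cdot),\qquad p=g^{-1}u_s,\qquad \phi(s)=u(s,0)/\chi(0).$$
By (5), on each piece $|s-s_0|<a/2$ we may regard $u$ as a solution of $-\Delta u=Eu$ in a plane domain. There $p=\nabla u\cdot T$ and $u_t=\nabla u\cdot N$. In the next lemma, derivatives are Euclidean.

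**Lemma 8.** For every $s_0$,
$$
\|u\|_{C^{1,3/4}(|s-s_0|\le a/4)}\le C\phi(s_0),\qquad |D^2u(s_0,t)|\le C\phi(s_0)(a-|t|)^{-1/4},
$$
and $\phi(s_0)\le C\|u\|_{L^2(|s-s_0|<a/2)}$. In particular, $\phi\in L^2\cap L^\infty$.

*Proof.* By Theorem 1, $\nu(\alpha)<E<\lambda_0$. The walls are uniformly $C^{1,1}$, with curvature at most $\bar K/(1-a\bar K)$. So the standard estimates used below have uniform constants.

The interior Harnack inequality gives the last bound. Applied along chains of discs, it also gives
$$u(s,t)\le C\phi(s_0)(a-|t|)^{-M}\qquad\text{for }|s-s_0|\le 2a/5,$$
with a uniform $M$.

Extend $u$ by zero across Dirichlet walls. If $\alpha<\infty$, work instead with $e^{\alpha t}u$, which satisfies a Neumann condition at $t=a$, and reflect it evenly there. In the coordinates $(s,t)$, the result is a non-negative subsolution of a uniformly elliptic divergence-form equation with bounded coefficients. Its local supremum is controlled by its local $L^r$ norm for every $r>0$ [HL, Theorem 4.1]. Taking $r=1/(2M)$ gives $u\le C\phi(s_0)$ for $|s-s_0|\le a/3$.

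The local $W^{2,8}$ estimates for Dirichlet and Robin problems in $C^{1,1}$ domains [G, Chapter 2], with Morrey's embedding, now give the $C^{1,3/4}$ bound.

Finally, let $x_0=\mathcal L(s_0,t)$. Apply the interior gradient estimate to $\nabla u-\nabla u(x_0)$ on a disc about $x_0$ of radius $d$ comparable to $a-|t|$. This gives $|D^2u(x_0)|\le C\phi(s_0)(d^{-1/4}+d)$. ∎

**Lemma 9.** For every $\delta\in(0,1)$ there is $\varepsilon>0$ with the following property. If $\min\{\|\gamma\|_\infty,\|\gamma\|_1\}\le\varepsilon$ and $E(\gamma)<\lambda_0$, then $\lambda_0-E\le\delta^2$ and
$$
\|u(s)-\phi(s)\chi\|_{H^2(-a,a)}+\|p(s)\|_{H^1(-a,a)}\le\delta\,\phi(s)\qquad\text{for all }s\in\mathbb R.\tag{8}
$$

*Proof.* Take any sequence $\gamma_j$ with $E(\gamma_j)<\lambda_0$ for which the minimum tends to zero, and any points $s_j$. After translating and normalising, $s_j=0$ and $\phi_j(0)=1$. We have $\gamma_j\to0$ in $L^1_{\rm loc}$, and $E(\gamma_j)\to\lambda_0$ by Theorems 1 and 3. It suffices to show that the left side of (8) at $s=0$ tends to zero along a subsequence.

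Iterating Lemma 8 gives $\phi_j(s)\le Ce^{C|s|}$. Hence, along a subsequence, $u_j$, $p_j$ and $\partial_tu_j$ converge locally uniformly on $\mathbb R\times[-a,a]$. Their limits are $U$, $U_s$ and $U_t$ for some $U\ge0$. Passing to the limit in the weak equation shows that $U_i(s)=\langle U(s),\chi_i\rangle$ satisfies
$$U_i''=(e_i-e_1)U_i .$$
Thus $U_1$ is affine and non-negative, hence constant. Since $\chi_i/\chi$ is bounded and $U\ge0$, each $U_i$ is bounded. So $U_i=0$ for $i\ge2$, and the normalisation gives $U=\chi$.

On the segment $s=0$ the vectors $T,N$ are constant. All $t$-derivatives of $u_j(0)$ and $p_j(0)$ are therefore Euclidean derivatives of $u_j$. By interior estimates, $u_j(0)\to\chi$ and $p_j(0)\to0$ smoothly on compact subsets of $(-a,a)$. By Lemma 8, $\partial_t^2u_j(0)$ and $\partial_tp_j(0)$ are dominated by $C(a-|t|)^{-1/4}\in L^2$. Dominated convergence finishes the proof. ∎

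### 5.2 Bends attract each other

**Proposition 10.** There is $\delta=\delta(a,\alpha,\bar K)>0$ such that, under the hypotheses of Lemma 9 and for $\gamma\ge0$,
$$
D(s):=b_0[u(s)]-E\|u(s)\|^2-\|p(s)\|^2\ge0\qquad\text{for a.e. }s .
$$
The inequality is strict almost everywhere on the interval $J_\gamma=\{s:0<\int_{-\infty}^s\gamma<\int_{\mathbb R}\gamma\}$.

*Proof.* **A factorisation.** Let $A=(B-E)^{1/2}$. Its domain is $V$, and $\|Av\|\le C\|v\|_{H^1}$. Its eigenvalues $\mu_i=\sqrt{e_i-E}$ satisfy $0<\mu_1\le\delta$ and $C^{-1}\le\mu_2\le C$.

By Lemma 8, $u(s)$ belongs to $H^2$ and satisfies the boundary conditions, so it lies in the domain of $B$. Also $p(s)$ and $tp(s)$ lie in $V$, because the tangential derivative vanishes on a Dirichlet wall. The corresponding norms are at most $C\phi(s)$, and $\phi\in L^2(\mathbb R)$.

The eigenvalue equation reads
$$
u_s=p+\gamma tp,\qquad p_s=A^2u+\gamma\,(tA^2u-u_t).
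$$
Consequently $w_\pm=Au\pm p$ belong to $H^1(\mathbb R;L^2(-a,a))$ and satisfy
$$
w_\pm'=\pm(Aw_\pm-\gamma F_\pm),\qquad F_\pm=u_t-tA^2u\mp A(tp).
$$
Solving these equations mode by mode, and using $w_\pm\in L^2$, gives
$$
w_+(s)=\int_s^\infty e^{-(y-s)A}\gamma(y)F_+(y)\,dy,\qquad w_-(s)=\int_{-\infty}^se^{-(s-x)A}\gamma(x)F_-(x)\,dx.\tag{9}
$$
The quantity of interest factorises as
$$D=\|Au\|^2-\|p\|^2=\langle w_+,w_-\rangle .$$
By (8) and $A^2\chi=\mu_1^2\chi$,
$$
F_\pm(s)=\phi(s)\big(\chi'+r_\pm(s)\big),\qquad\|r_\pm(s)\|\le C\delta.\tag{10}
$$

**The leading mode.** Let $i_0=1$ if $\alpha<\infty$, and $i_0=2$ if $\alpha=\infty$. Let $\Pi$ be the orthogonal projection onto the span of the $\chi_i$ with $i\ge i_0$. Then $\Pi\chi'=\chi'$ and $c:=c_{i_0}\ne0$.

If $\Phi$ is a positive decreasing function, then $\|\Phi(A)\Pi\|=\Phi(\mu_{i_0})$ and $\langle\Phi(A)\chi',\chi'\rangle\ge c^2\Phi(\mu_{i_0})$. Hence, for $\delta$ small independently of $\Phi$,
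$$
\langle\Phi(A)\Pi(\chi'+r),\chi'+\tilde r\rangle\ge\tfrac12c^2\,\Phi(\mu_{i_0})\qquad\text{whenever }\|r\|,\|\tilde r\|\le C\delta.\tag{11}
$$
Combining (9)–(11),
$$
\langle\Pi w_+(s),\Pi w_-(s)\rangle\ge\frac{c^2}2\iint_{x<s<y}e^{-\mu_{i_0}(y-x)}(\gamma\phi)(x)\,(\gamma\phi)(y)\,dx\,dy .
$$
The right side is non-negative, and it is positive for $s\in J_\gamma$. If $\alpha<\infty$, then $\Pi$ is the identity and the proof is complete.

**The remaining mode for $\alpha=\infty$.** It suffices to prove $\langle w_\pm,\chi\rangle\ge0$. By (9), this follows once $\langle F_\pm,\chi\rangle\ge0$.

In this case $t\chi$ is orthogonal to $\chi$ and lies in the domain of $B$, with $A^2(t\chi)=\mu_1^2t\chi-2\chi'$. Also $\langle u_t,\chi\rangle=-\langle u,\chi'\rangle$. Therefore
$$
\langle F_\pm,\chi\rangle=\langle u,\chi'\rangle-\mu_1^2\langle\Pi u,t\chi\rangle\mp\mu_1\langle\Pi p,t\chi\rangle.\tag{12}
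$$
Put $S(s)=\int e^{-\mu_2|s-x|}(\gamma\phi)(x)\,dx$. Since
$$u=\tfrac12A^{-1}(w_++w_-),\qquad p=\tfrac12(w_+-w_-),$$
formulas (9) and (10) give $\|\Pi u\|+\|\Pi p\|\le CS$. Applying (11) with $\Phi(\mu)=\mu^{-1}e^{-\mu|s-x|}$ and $\tilde r=0$ gives
$$\langle u,\chi'\rangle\ge \frac{c^2}{4\mu_2}\,S .$$
As $\mu_1\le\delta$, the right side of (12) is at least $\big(c^2/(4\mu_2)-C\delta\big)S$. This is non-negative for small $\delta$. ∎

### 5.3 The deformation

Define $h$ and $n$ as in §1.1 with a weight $g_\tau$ that is affine in $\tau$. Assume it is bounded and bounded away from zero, locally uniformly in $\tau$. By the trace inequality, the Rayleigh quotient $R_\tau$ satisfies $|\partial_\tau R_\tau|\le{\rm const}\,(1+|R_\tau|)$ locally in $\tau$. So its infimum $E_\tau$ is locally Lipschitz.

Suppose that $E_\tau$ is differentiable at $\tau$ and has a ground state $u$ with $n[u]=1$. Then $E_{\tau'}\le R_{\tau'}[u]$, with equality at $\tau'=\tau$. This gives the Hellmann–Feynman formula
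$$
\frac{dE_\tau}{d\tau}=\iint\dot g\,(u_t^2-p^2-E_\tau u^2)+\alpha\int(\dot g\,u^2)(s,a)\,ds,\qquad p=u_s/g_\tau,\quad \dot g=\partial_\tau g_\tau.\tag{13}
$$

Fix $\delta$ small enough for Proposition 10 and for Step 1 below, and take $\varepsilon$ from Lemma 9. All curvatures below satisfy $\|\gamma\|_\infty\le K$ and $\|\gamma\|_1\le\Theta$. So Lemma 9 applies whenever the threshold is below $\lambda_0$.

The circular bend has threshold below $\lambda_0$ by Lemma 7. We may therefore assume $E(\gamma)<\lambda_0$.

In Steps 1 and 2 we start at $\tau=1$ and show that $dE_\tau/d\tau\ge0$ almost everywhere on $\{E_\tau<\lambda_0\}$. By continuity, $E_\tau$ then stays below $\lambda_0$ as $\tau$ decreases.

**Step 1: removing curvature of the wrong sign.** This is needed only for $\alpha<\infty$. Let $\gamma_\tau=\gamma_+-\tau\gamma_-$ for $0\le\tau\le1$, so $\dot g=-\gamma_-t$. By (13), Lemma 9 and (7) with $v=\chi$,
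$$
\frac{dE_\tau}{d\tau}\ge(c_1-C\delta)\int\gamma_-\phi^2 .
$$
For small $\delta$ it follows that $E(\gamma_+)\le E(\gamma)$, strictly unless $\gamma_-=0$.

**Step 2: compressing the bend.** Now let $\gamma\ge0$. Then $\theta:=\int\gamma>0$, because $E(0)=\lambda_0$. Put $\eta=\gamma/K\in[0,1]$ and
$$
L_\tau=\eta+\tau(1-\eta),\qquad g_\tau=L_\tau(s)+\gamma(s)t,\qquad0<\tau\le1 .
$$
Note that $g_\tau\ge\tau(1-Ka)$.

Change the variable to $\sigma=\int_0^sL_\tau$. The forms with weight $g_\tau$ become those of the strip with
$$\gamma_\tau(\sigma)=\gamma(s)/L_\tau(s),$$
and $p$ is unchanged. We have $0\le\gamma_\tau\le K$ and $\int\gamma_\tau\,d\sigma=\theta$. Since $\dot g=1-\eta$, formula (13) and Proposition 10 give
$$
\frac{dE_\tau}{d\tau}=\int(1-\eta(s))\,D_\tau(\sigma(s))\,ds\ge0,
$$
where $D_\tau$ is the function $D$ for $\gamma_\tau$. The inequality is strict unless $\eta=1$ almost everywhere on $J_\gamma$, that is, unless $\gamma=K\mathbf 1_{J_\gamma}$.

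It remains to let $\tau\to0$. Put
$$J_0^*=\Big(-\int_{-\infty}^0\eta,\ \int_0^\infty\eta\Big),\qquad\gamma^*=K\mathbf 1_{J_0^*},$$
so that $|J_0^*|=\theta/K$. For fixed $R$, the interval $\sigma((-R,R))$ converges to a subinterval of $J_0^*$. The integral of $\gamma_\tau$ over it is $\int_{-R}^R\gamma$. Since $0\le\gamma_\tau\le K$ and $R$ is arbitrary, $\int_{J_0^*}\gamma_\tau\to\theta$. Hence
$$\|\gamma_\tau-\gamma^*\|_1=2\Big(\theta-\int_{J_0^*}\gamma_\tau\Big)\to0 .$$

By Lemma 8, the normalised ground states for $\gamma_\tau$ and their gradients are uniformly bounded. Using them as trial functions for $\gamma^*$ gives
$$E(\gamma^*)\le E_\tau+O(\|\gamma_\tau-\gamma^*\|_1).$$
Thus $E(\gamma^*)\le E(\gamma)$, strictly unless $\gamma$ is already a translate of $\gamma^*$.

**Step 3: lengthening the bend.** Suppose $\theta<\Theta$. Let $u$ be the ground state for $\gamma^*$, with eigenvalue $E<\lambda_0$. We have $(h-En)[u]=0$, and the straight parts contribute a positive amount. So there is $s_1\in J_0^*$ with
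$$(b_{-K}-En_{-K})[u(s_1)]<0 .$$
Cut the strip at $s_1$ and insert a piece with $\gamma=K$ of length $(\Theta-\theta)/K$. Extend $u$ across it by $u(s_1,t)$. The new function makes $h-En$ negative, so
$$E(K\mathbf 1_{(0,\Theta/K)})<E(\gamma^*).$$

The three steps prove the inequality and its equality case. ∎

## 6. Proof of Corollary 5

The function $\sin(j_0(t+a)/(2a))$ is positive on $(-a,a]$ and satisfies the Robin condition with coefficient $\alpha_{**}$. Hence $\lambda(0,\alpha_{**})=\nu(\infty)$. By (2), this equals $\lambda(1/a,\alpha)$ for every $\alpha$.

**(a)** We have $\lambda(0,\alpha_0)\le\lambda(1/a,\alpha_0)$. Lemma 6 gives $\lambda(k,\alpha_0)>\lambda(0,\alpha_0)$ for $0<k<1/a$. Put
$$W(s)=\lambda(\kappa(s),\alpha(s))-\lambda(0,\alpha_0).$$
Local Lipschitz continuity in $k$ and strict monotonicity in $\alpha$ give $w_0,C>0$, independent of small $\delta$, such that
$$
W\ge w_0\ \text{ on }J,\qquad W\ge-\frac{C\delta}{1+s^2}\ \text{ on }\mathbb R .
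$$
As in [FK, Lemma 4], the one-dimensional Hardy inequality implies
$$
\int_{\mathbb R}\frac{v^2}{1+s^2}\le C_J\Big(\int_{\mathbb R}v'^2+\int_Jv^2\Big),\qquad v\in H^1(\mathbb R).
$$
Insert these bounds into (4), using $1-a\bar K\le g\le2$. The claim follows for small $\delta$.

**(b)** If $\alpha>\alpha_{**}$, then $\lambda(1/a,\alpha)<\lambda(0,\alpha)$. By upper semicontinuity, $\lambda(k,\alpha)<\lambda(0,\alpha)$ for some $k\in(0,1/a)$. Let $f$ be the corresponding ground state. Choose a smooth compactly supported $\kappa$ with $0\le\kappa\le k$ and $\kappa=k$ on $(0,R)$. The trial function $\sin(\pi s/R)f(t)\mathbf 1_{(0,R)}(s)$ gives
$$E\le\lambda(k,\alpha)+O(R^{-2})<\lambda(0,\alpha)$$
for large $R$.

For a given non-zero compactly supported $\kappa\ge0$, Lemma 7 and the reflection $t\mapsto-t$ give $E(\kappa,\infty)<\lambda(0,\infty)$. Also $E(\kappa,\alpha)\le E(\kappa,\infty)$, and $\lambda(0,\alpha)\to\lambda(0,\infty)$ as $\alpha\to\infty$. So $E(\kappa,\alpha)<\lambda(0,\alpha)$ for large $\alpha$.

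In both cases the threshold is an eigenvalue, by Lemma 7. ∎
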